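\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{PC}{Polydegree Conjecture}
\newtheorem*{PIC}{Polydegree Ideal Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rad}{rad}

\title{A short proof of the Lewis--Perry--Straub criterion\\ for the Polydegree Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewis, Perry and Straub gave a criterion for every plane polynomial automorphism of polydegree $(d+e)$ to be a limit of automorphisms of polydegree $(d,e+1)$. We prove it in about a page, from a first-order Taylor expansion and the inverse function theorem. We then show that the same expansion, combined with Fatou's theorem on parabolic fixed points, gives the conclusion for all $d$ and $e$ with no hypothesis. Along the way we obtain Furter's Rigidity Conjecture. We also correct a clause of the criterion that concerns root subgroups.
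\end{abstract}

\section{Introduction}

Let $\G$ be the group of polynomial automorphisms of $\IC^2$ under composition. Write $\A$ for its affine subgroup, and $\B$ for the subgroup of triangular maps $(aX+P(Y),bY+c)$. By the Jung--van der Kulk Theorem, $\G$ is the free product of $\A$ and $\B$ amalgamated over $\A\cap\B$. Each $\theta\in\G$ therefore has a reduced expression
$$\theta=\alpha_0\beta_1\alpha_1\cdots\beta_k\alpha_k,\qquad \alpha_i\in\A,\quad \beta_i\in\B\setminus\A,\quad \alpha_1,\ldots,\alpha_{k-1}\notin\B.$$
The sequence $(\deg\beta_1,\ldots,\deg\beta_k)$ depends only on $\theta$ and is called its \emph{polydegree}. The automorphisms of a given polydegree form a set $\G_{(d_1,\ldots,d_k)}$, and we put $\G_{(1)}=\A$.

The group $\G$ is also an ind-variety, filtered by degree, and one would like to know the Zariski closures of these sets. Friedland and Milnor \cite{FM} found their dimensions. Furter proved that the length $k$ is lower semicontinuous \cite{Furter02}, and compared polydegrees of equal length \cite{Furter09}. In length two the expected answer is the following.

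\begin{PC}
For $d,e\geq2$,
$$\overline{\G_{(d,e)}}=\bigcup_{\substack{2\leq d'\leq d\\ 2\leq e'\leq e}}\G_{(d',e')}\ \cup\bigcup_{1\leq k<d+e}\G_{(k)}.$$
\end{PC}

After a shift of index, its central assertion is that
\begin{equation}\label{eq:goal}
\G_{(d+e)}\subset\overline{\G_{(d,e+1)}}\qquad(d\geq2,\ e\geq1).
\end{equation}
Two infinite families of cases were settled by Edo and by Furter.

\begin{theorem}[Edo \cite{Edo}]\label{thm:edo}
The containment \eqref{eq:goal} holds when one of $d-1$ and $e$ divides the other.
\end{theorem}

\begin{theorem}[Furter \cite{Furter15}]\label{thm:furter}
The containment \eqref{eq:goal} holds when $\min(d-1,e)\leq2$.
\end{theorem}

Furter worked through a statement on compositions of polynomials in one variable, his Rigidity Conjecture, which Edo and van den Essen \cite{EE} related to their Strong Factorial Conjecture. Lewis, Perry and Straub \cite{LPS} then found a direct criterion for \eqref{eq:goal}, and verified it by computer in many new cases.

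The purpose of this paper is to give a simpler proof of that criterion. We state it in Section~\ref{sec:results} and prove it in Section~\ref{sec:proof}. Section~\ref{sec:applications}, on which the proof does not depend, removes the hypothesis of the criterion and treats root subgroups.

\subsection{The Polydegree Ideal Conjecture}

Fix $d\geq2$ and $e\geq1$, and put $N=d+e$. For a tuple ${\bf a}=(a_1,\ldots,a_e)$ of nonnegative integers, write $|{\bf a}|=\sum a_s$, ${\bf a}\cdot\IN=\sum sa_s$ and $x^{\bf a}=\prod x_s^{a_s}$. Following \cite{LPS}, but dropping the index $e$ from the first two, we consider the polynomials
\begin{gather*}
g_k=\frac1{k+1}\sum_{{\bf a}\cdot\IN=k}(-1)^{|{\bf a}|}\binom{|{\bf a}|+k}{{\bf a},k}x^{\bf a},\qquad
\alpha_{i,j}=\sum_{{\bf a}\cdot\IN=j-i}(-1)^{|{\bf a}|}\binom{|{\bf a}|+j+2}{{\bf a},j+2}x^{\bf a},\\
a_{d,e}=\det\left(\alpha_{i,j}\ \big|\ 0\leq i\leq e-1,\ d-1\leq j\leq N-2\right).
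\end{gather*}
In these terms Lewis, Perry and Straub proposed the following.

\begin{PIC}[$PIC(d,e)$]
The ideal $\rad(g_d,\ldots,g_{N-1})$ of $\IQ[x_1,\ldots,x_e]$ is maximal, and $a_{d,e}\notin\rad(g_d,\ldots,g_{N-2})$.
\end{PIC}

\subsection{Main results}\label{sec:results}

For $P\in\IC[Y]$ let $\tau_P=(X+P(Y),Y)$. We use the subgroups
$$H_1=\{(X,Y+aX)\mid a\in\IC\},\qquad K_k=\{\tau_{aY^k}\mid a\in\IC\},\qquad L_k=\{\tau_P\mid\deg P\leq k\}.$$
The next two statements comprise Theorems 3, 4 and 5 of \cite{LPS}, with one necessary correction that is explained in Remark~\ref{rem:correction}. The specialization homomorphism of \cite{LPS} is evaluation at our point $p$.

\begin{theorem}[Lewis--Perry--Straub]\label{thm:PIC}
$PIC(d,e)$ implies \eqref{eq:goal}.
\end{theorem}

\begin{theorem}[Lewis--Perry--Straub]\label{thm:main}
Let $c_0\in\IC^*$, and suppose that some $p\in\IC^e$ satisfies
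\begin{enumerate}
\item $g_k(p)=0$ for $d\leq k\leq N-2$;
\item $g_{N-1}(p)=c_0$;
\item $a_{d,e}(p)\neq0$.
\end{enumerate}
Then every $T\in\IC[Y]$ with leading term $c_0Y^N$ satisfies
$$\tau_T\in\overline{L_dH_1L_{e+1}}\subset\overline{\G_{(d,e+1)}},$$
and \eqref{eq:goal} holds.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:main} implies Theorem \ref{thm:PIC}]
By the Nullstellensatz, the second half of $PIC(d,e)$ gives a point $p$ satisfying conditions 1 and 3. The column $j=N-2$ of the matrix defining $a_{d,e}$ vanishes at the origin, so $p\neq0$. The polynomials $g_d,\ldots,g_{N-1}$ vanish at the origin, and by the first half of $PIC(d,e)$ they have no other common zero. Hence $c_0:=g_{N-1}(p)\neq0$.
\end{proof}

In Section~\ref{sec:all} we show that the point $p$ can be dispensed with.

\begin{theorem}\label{thm:all}
For all $d\geq2$ and $e\geq1$ we have $L_{d+e}\subset\overline{L_dH_1L_{e+1}}$, and \eqref{eq:goal} holds.
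\end{theorem}

\begin{remark}\label{rem:correction}
Theorem 5 of \cite{LPS} asserts that $\tau_T\in\overline{\G_{(d,e+1)}}\cap\overline{\langle K_d,H_1,K_{e+1}\rangle}$. Membership in the second set is false in general. For $(d,e)=(2,1)$ we have $g_2=2x_1^2$ and $a_{2,1}=-4x_1$, so the hypotheses hold with $p=1$ and $c_0=2$. Yet $(X+2Y^3+1,Y)$ moves the origin, which every element of $\overline{\langle K_2,H_1\rangle}$ fixes. The triangular factors constructed in \cite{LPS} lie in $L_d$ and $L_{e+1}$, and Theorem~\ref{thm:main} is stated accordingly. In Theorem~\ref{thm:root} we determine exactly which $T$ satisfy the clause as printed, so every true instance of the original statement is proved here.
\end{remark}

\subsection{Limits of automorphisms}\label{sec:limits}

We need only one fact about the topology of $\G$. If automorphisms of bounded degree in a set $E$ converge coefficientwise to $\theta\in\G$, then $\theta\in\overline E$, because polynomial equations pass to the limit. For instance,
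$$\tau_{P+\varepsilon Y^d}\circ(X,Y+(a+\varepsilon)X)\circ\tau_{Q+\varepsilon Y^{e+1}}$$
has polydegree $(d,e+1)$ whenever $\deg P\leq d$, $\deg Q\leq e+1$ and $\varepsilon\neq0$ is small. Letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:easy}
\overline{L_dH_1L_{e+1}}\subset\overline{\G_{(d,e+1)}}.
\end{equation}

\begin{example}[cf.\ {\cite[Example 1]{LPS}}]
Nagata's automorphism gives the basic degeneration. With $W=Y+tY^2-t^2X$,
$$\tau_{Y^2/t}\circ(X,Y-t^2X)\circ\tau_{-Y^2/t}=\left(X+\frac{W^2-Y^2}{t},\,W\right)\longrightarrow(X+2Y^3,Y)\qquad(t\to0).$$
\end{example}

We take from \cite{LPS} the plan of generalizing this product, with one triangular factor obtained from the other by truncating an inverse series. There the inner factor has $e(d+e+1)$ undetermined coefficients. The dependence of the inverse series on them is computed, they are specialized inductively along a tower of rings, and two results of \cite{Furter09} finish the argument. Here the factors are given in closed form, and what remains is a system of $e$ equations in $e$ unknowns whose Jacobian is $\pm a_{d,e}$. This reading of $a_{d,e}$ is implicit in the linearization in \cite[Lemma 10]{LPS}. It may have been made explicit elsewhere, and we claim no priority for it.

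\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $x\in\IC^e$ put
$$\phi=1+x_1Y+\cdots+x_eY^e,\qquad f_x(Y)=Y\phi,\qquad h_x(Y)=Y+\sum_{k=1}^{N-1}g_k(x)Y^{k+1}.$$
Write $[Y^k]$ for the coefficient of $Y^k$. By the multinomial series, the definitions of $g_k$ and $\alpha_{i,j}$ read
\begin{equation}\label{eq:coeff}
g_k=\tfrac1{k+1}[Y^k]\,\phi^{-k-1},\qquad\alpha_{i,j}=[Y^{j-i}]\,\phi^{-j-3}.
\end{equation}
Lagrange's inversion formula \cite[Theorem 5.4.2]{Stanley} says that the first expression is the coefficient of $Y^{k+1}$ in the compositional inverse of $Y\phi$. Thus
\begin{equation}\label{eq:inverse}
h_x(f_x(Y))\equiv Y\pmod{Y^{N+1}}.
\end{equation}
Finally, let $g=(g_d,\ldots,g_{N-1})\colon\IC^e\to\IC^e$.

\subsection{An intermediate lemma}

\begin{lemma}\label{lem:limit}
Let $T=\sum_{r=0}^Nc_rY^{N-r}\in\IC[Y]$. Suppose that, for small $t\in\IC^*$, the system
\begin{equation}\label{eq:system}
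g(x)=(c_{e-1}t^{e-1},\ldots,c_1t,c_0)
\end{equation}
has a solution $x(t)$ that stays bounded as $t\to0$. Then $\tau_T\in\overline{L_dH_1L_{e+1}}$.
\end{lemma}

\begin{proof}
For $x\in\IC^e$ and $t\in\IC^*$, define $\sigma_{x,t}=\tau_P\circ(X,Y-t^{N-1}X)\circ\tau_Q$, where
$$P(Y)=T(Y)+\frac{tY-h_x(tY)}{t^N},\qquad Q(Y)=\frac{tY-f_x(tY)}{t^N}.$$
We have $\deg Q\leq e+1$ and $\deg P\leq N$. For $0\leq r<e$, the coefficient of $Y^{N-r}$ in $P$ is $c_r-t^{-r}g_{N-1-r}(x)$. So \eqref{eq:system} says precisely that $\deg P\leq d$, and therefore $\sigma_{x(t),t}\in L_dH_1L_{e+1}$.

Composing the three factors gives
$$\sigma_{x,t}=\left(\frac{tY-h_x(tW)}{t^N}+T(W),\ W\right),\qquad\text{where}\quad tW=f_x(tY)-t^NX.$$
Now regard $x$ and $t$ as indeterminates. Then $W\in\IC[x,t,X,Y]$ and $W\equiv Y\pmod t$. By Taylor's formula, \eqref{eq:inverse} and $h_x'(0)=1$,
$$h_x(tW)\equiv h_x(f_x(tY))-t^NX\,h_x'(f_x(tY))\equiv tY-t^NX\pmod{t^{N+1}}.$$
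Hence both components of $\sigma_{x,t}$ lie in $\IC[x,t,X,Y]$, and $\sigma_{x,t}\equiv(X+T(Y),Y)\pmod t$. Since $x(t)$ is bounded, $\sigma_{x(t),t}\to\tau_T$ as $t\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

\begin{proof}
Differentiating \eqref{eq:coeff} gives
$$\frac{\partial g_k}{\partial x_s}=-[Y^{k-s}]\,\phi^{-k-2}=-\alpha_{s-1,k-1},$$
so the Jacobian determinant of $g$ is $(-1)^ea_{d,e}$. By condition 3 and the inverse function theorem, $g$ maps a bounded neighborhood of $p$ onto a neighborhood of $g(p)$, and $g(p)=(0,\ldots,0,c_0)$ by conditions 1 and 2. The right side of \eqref{eq:system} lies in this neighborhood for small $t$. Lemma~\ref{lem:limit} and \eqref{eq:easy} now give the assertion about $\tau_T$.

To deduce \eqref{eq:goal}, let $\deg P=N$ and choose $\lambda\in\IC^*$ so that $\lambda P$ has leading coefficient $c_0$. Then
$$(aX+P(Y),bY+c)=(\lambda^{-1}X,bY+c)\circ\tau_{\lambda P}\circ(\lambda aX,Y).$$
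So every element of $\G_{(N)}$ lies in $\A\tau_T\A$ for some $T$ as in the theorem, and $\overline{\G_{(d,e+1)}}$ is stable under multiplication by $\A$ on either side.
\end{proof}

\section{Applications to the Polydegree Conjecture}\label{sec:applications}

Lemma~\ref{lem:limit} asks only for bounded solutions of \eqref{eq:system}. We first prove Furter's Rigidity Conjecture, and deduce from it that such solutions always exist. We then return to the root subgroups of Remark~\ref{rem:correction}.

\subsection{Furter's Rigidity Conjecture}

We use the following classical theorem of complex dynamics; see \cite[\S10]{Milnor}.

\begin{theorem}[Fatou]\label{thm:fatou}
Let $F(Y)=Y+cY^{\nu+1}+(\text{higher terms})$ be a complex polynomial, with $c\neq0$ and $\nu\geq1$. The $\nu$ attracting directions of $F$ at $0$ have pairwise disjoint basins in $\IC$. Each basin is mapped into itself by $F$ and contains a critical point of $F$.
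\end{theorem}

In particular, $F$ has at least $\nu$ distinct critical \emph{values} in $\IC$. A composition of two polynomials has few critical values. Bergweiler and Liu \cite[\S4]{BL} combine these two facts to find repelling fixed points of composite polynomials. The same count proves Furter's conjecture $R(m,n)$, a consequence that we have not seen recorded.

\begin{theorem}\label{thm:rigidity}
Let $a,b\in\IC[Y]$ be congruent to $Y$ modulo $Y^2$, with $\deg a\leq m+1$ and $\deg b\leq n+1$. If $a\circ b\equiv Y\pmod{Y^{m+n+2}}$, then $a=b=Y$.
\end{theorem}

\begin{proof}
Let $F=a\circ b$. By the chain rule, every critical value of $F$ is either $a(z)$ with $a'(z)=0$, or $F(z)$ with $b'(z)=0$. So there are at most $m+n$ of them. If $F\neq Y$, then Theorem~\ref{thm:fatou} applies with $\nu\geq m+n+1$, a contradiction. Thus $F=Y$, and both $a$ and $b$ have degree one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}\label{sec:all}

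\begin{proof}
Suppose $g(x)=0$. Then $\deg h_x\leq d$, so \eqref{eq:inverse} and Theorem~\ref{thm:rigidity}, with $(m,n)=(d-1,e)$, give $f_x=Y$. That is, $x=0$.

Give $x_s$ weight $s$, so that $g_k$ is homogeneous of weight $k$. By the Nullstellensatz, the quotient $\IC[x]/(g_d,\ldots,g_{N-1})$ is spanned by finitely many monomials. By induction on the weight, these monomials generate $\IC[x]$ as a module over $\IC[g_d,\ldots,g_{N-1}]$. Thus $g\colon\IC^e\to\IC^e$ is a finite morphism. It is therefore surjective, and preimages of bounded sets are bounded. (Furter \cite{Furter15} likewise interprets rigidity in terms of systems of parameters.)

Consequently Lemma~\ref{lem:limit} applies to every $T$ of degree at most $N$, and \eqref{eq:goal} follows as in Section~\ref{sec:end}.
\end{proof}

Theorem~\ref{thm:all} includes Theorems~\ref{thm:edo} and~\ref{thm:furter} and the computer-aided cases of \cite{LPS}. Its proof establishes the first half of $PIC(d,e)$; we neither need nor prove the second half.

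Furter \cite{Furter15} showed that $R(m,n)$, which is Theorem~\ref{thm:rigidity}, implies the conjectured description of $\overline{\G_{(m+1,n+1)}}$; see also \cite[Theorem 5.4]{EE}. Granting his theorem, which is used nowhere else in this paper, we obtain the full equality.

\begin{corollary}
The Polydegree Conjecture holds for all $d,e\geq2$.
\end{corollary}

\subsection{Root subgroups}

Let $\Gamma=\overline{\langle K_d,H_1,K_{e+1}\rangle}$ and $S=\{i(d-1)+je\mid i,j\in\mathbb{Z}_{\geq0}\}$. The set $\Gamma$ is a closed subgroup of $\G$, normalized by the diagonal linear maps. We find further root subgroups in it by degenerating along these maps, a technique of Arzhantsev, Kuyumzhiyan and Zaidenberg \cite[\S4]{AKZ}.

\begin{theorem}\label{thm:root}
We have $\tau_T\in\Gamma$ if and only if $T$ is a linear combination of the monomials $Y^{s+1}$ with $s\in S\setminus\{0\}$.
\end{theorem}

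\begin{proof}
Consider the automorphisms whose monomials all have total degree in $1+S$ and whose linear part lies in $H_1$. They form a closed set that is stable under composition and contains $K_d$, $H_1$ and $K_{e+1}$. This set contains $\Gamma$, which proves necessity.

For sufficiency, it is enough to show that if $K_{m+1},K_{n+1}\subset\Gamma$ with $m,n\geq1$, then $K_k\subset\Gamma$ for $k=m+n+1$. Put
$$u=(Y^{m+1},0),\qquad v=\left((Y-X)^{n+1},(Y-X)^{n+1}\right).$$
Then $\mu=\id+u$ lies in $\Gamma$. So does $\eta=\id+v$, being the conjugate of $\tau_{Y^{n+1}}$ by $(X,Y+X)$. Modulo terms of degree greater than $k$, Taylor's formula gives $\mu\eta-\eta\mu\equiv w$, where $w=(Du)v-(Dv)u$ is homogeneous of degree $k$ and $D$ denotes the Jacobian matrix. Since $\eta\mu$ is tangent to the identity, it follows that
$$\gamma:=\mu\eta(\eta\mu)^{-1}\equiv\id+w.$$
The coefficient of $Y^k$ in the first component of $w$ is $(m+1)+(n+1)=k+1$.

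Let $\delta_t=(t^kX,tY)$. Passing from $\gamma$ to $\delta_t^{-1}\gamma\delta_t\in\Gamma$ multiplies a monomial $X^iY^j$ by $t^{ki+j-k}$ in the first component, and by $t^{ki+j-1}$ in the second. Letting $t\to0$, we obtain $(X+(k+1)Y^k,Y)\in\Gamma$. Conjugating by diagonal maps gives $K_k\subset\Gamma$.
\end{proof}

The case $(d,e)=(2,1)$ recovers the answer given in \cite{LPS} to a question of Arzhantsev.

\begin{corollary}
For every $k\geq2$ we have $K_k\subset\overline{\langle K_2,H_1\rangle}$.
\end{corollary}

\end{document}
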